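\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,xcolor,tikz,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=green!40!black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\IG}{\mathcal{S}}
\newcommand{\tht}{\theta}
\newcommand{\e}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\sig}{\square}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\baddir}{\Theta^\omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=2pt}

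\title[Shocks and instability via running maxima]{Shocks and instability in Brownian last-passage percolation via running maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Brownian last-passage percolation, an exceptional direction carries two eternal solutions. Each has a tree of shocks, and the places where their increments disagree form the instability graph. Rassoul-Agha and Sweeney proved that the two sets of shocks coincide away from this graph, are disjoint on it, and determine its skeleton. We give a short proof of this theorem and of the accompanying theorems on the graph, the shock trees, and the competition interfaces. The proof reads the graph and the shocks off two running maxima on one horizontal line. We also rule out bi-infinite geodesics by an elementary Brownian estimate, in place of line ensemble bounds.
\end{abstract}

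\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper gives a new proof of the results of Rassoul-Agha and Sweeney \cite{RS24} on shocks and instability in Brownian last-passage percolation (BLPP). We first recall where the question comes from and then explain what is different in the proof. Precise definitions are in Section \ref{sec:setting}.

\subsection{Eternal solutions, shocks, and instability}
A randomly forced inviscid Hamilton-Jacobi equation is solved by optimizing an action over paths. The optimizers are called geodesics, and a point with more than one of them is a shock. In one space dimension, a fixed asymptotic velocity typically selects a single solution defined for all times, up to an additive constant. See \cite{EKMS00,BCK14} for the Burgers equation. At random exceptional velocities there can be several such eternal solutions. The set on which their difference is not locally constant is the instability region.

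\subsection{Last-passage percolation}
In last-passage models, eternal solutions are furnished by Busemann functions. Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{JRS23} introduced the instability graph for the lattice model, which has no shocks. For BLPP, the Busemann functions were constructed by Alberts, Rassoul-Agha, and Simper \cite{ARS20}. Sepp\"al\"ainen and Sorensen \cite{SS23a,SS23b} then built the process over all directions, found its law, and studied its geodesics. On this foundation, \cite{RS24} described the instability graph and located the shocks relative to it. The same authors treat the directed landscape in \cite{RS26}.

\subsection{Brownian LPP and our contribution}
The central result of \cite{RS24} is the relation between shocks and instability, restated here as Theorem \ref{thm:main}. We prove it together with the other four main theorems of that paper, in their general form for an interval of directions.

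The proof in \cite{RS24} translates instability into intersection properties of four families of semi-infinite geodesics and follows these geodesics through some forty intermediate statements. It imports results on the accumulation of shocks, on Hausdorff dimensions, and on the growth of Busemann differences from \cite{SS23b,BSS24}. It also uses a triple collision theorem \cite{Sar15} and, following \cite{Bha24}, excludes bi-infinite geodesics by counting disjoint ones, for which it needs Hammond's line ensemble estimates \cite{Ham20}. None of these is used here. Our inputs are the basic properties of the Busemann process and its geodesics, and the joint law of two Busemann functions. They are listed in Section \ref{sec:inputs}.

We work with the set $Z_m$ of times at which geodesics may leave level $m$. This is the set where a Brownian-like function meets its running maximum, and the shocks are the left endpoints of its gaps. Two eternal solutions give two such sets, $Z_m^-$ and $Z_m^+$. If $P_m$ is the set of proper instability points just above level $m$ and $E_m$ is the set of instability edges across that level, then
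\[
Z_m^+=Z_m^-\setminus P_m\qquad\text{and}\qquad E_m=Z_m^-\cap\overline{P_m}.
\]
Moreover, each component of $P_m$ is an initial segment of a gap of $Z_m^+$. These facts take a few lines to prove (Proposition \ref{prop:gap}), and the local statements in the theorems can be read off from them. The global statements need two more ingredients. One is a maximum principle (Lemma \ref{lem:max}). The other is the absence of bi-infinite geodesics (Proposition \ref{prop:nobi}), which we obtain without the restriction to locally leftmost or rightmost geodesics made in \cite[Theorem 5.4]{RS24}.

Several ideas are borrowed. The running maximum recursion is that of the Brownian queue \cite{OY01}. Describing geodesics by its maximizers, and reaching exceptional directions through local constancy, come from \cite{SS23a,SS23b}. Our lines of descent are versions of the dual geodesics of \cite{Pim16,SS23a}, and we deduce their merging from the absence of bi-infinite geodesics as in \cite{JRS23,RS24}. Proposition \ref{prop:Z}(b) is the case of \cite[Proposition 5.1]{RS24} that we need, and we prove it with the harmonic function of Varadhan and Williams \cite{VW85}. The monotonicity behind Lemma \ref{lem:max} is familiar from weak KAM theory. Finally, the proof of Proposition \ref{prop:nobi} adapts the two-sided random walk comparison of Bal\'azs, Busani, and Sepp\"al\"ainen \cite{BBS20}, which builds on \cite{FS20}. By applying it directly to Busemann functions, we avoid their coarse graining and fluctuation bounds.

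\medskip
{\bf Organization.}
Sections \ref{sec:setting} and \ref{sec:results} contain the definitions and the theorems, and Section \ref{sec:inputs} the cited results. Section \ref{sec:more} states two probabilistic propositions, whose proofs are in Section \ref{sec:aux}. Sections \ref{sec:gap}--\ref{sec:cif} are deterministic. Theorem \ref{thm:main} is proved at the start of Section \ref{sec:shocks} and depends only on Proposition \ref{prop:Z}, Lemma \ref{lem:geo}, and Proposition \ref{prop:gap}.

\medskip
{\bf Notation.}
A \emph{gap} of a closed set $A\subset\R$ is a component of $\R\setminus A$. A point $s\in A$ is \emph{right-isolated} if $A\cap(s,s+\e)=\varnothing$ for some $\e>0$. A \emph{point of increase} of a continuous nondecreasing function $f$ is a point with no neighborhood on which $f$ is constant. The set of these points is closed, has no isolated points, and misses $(s,t)$ exactly when $f(s)=f(t)$.

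\section{The setting}\label{sec:setting}

\subsection{Brownian LPP}
Let $B_k$, $k\in\Z$, be independent two-sided standard Brownian motions. For integers $m\le n$ and reals $s\le t$, put
\[
L_{(m,s),(n,t)}=\max\Bigl\{\sum_{k=m}^n\bigl(B_k(\tau_k)-B_k(\tau_{k-1})\bigr):s=\tau_{m-1}\le\tau_m\le\dots\le\tau_n=t\Bigr\}.
\]
The \emph{jump times} $\tau_k$ encode the up-right path that occupies $[\tau_{k-1},\tau_k]$ on level $k$. Levels are drawn horizontally. A finite, semi-infinite, or bi-infinite path is a \emph{geodesic} if it attains $L$ between any two of its points. It has \emph{direction} $\tht$ if $\tau_k/k\to\tht$ as $k\to+\infty$.

Let $\cB^{\tht\sig}(\bfx,\bfy)$, with $\tht>0$, $\sig\in\{-,+\}$, and $\bfx,\bfy\in\Z\times\R$, be the Busemann process of \cite{SS23a}. It consists of the left- and right-continuous versions, in $\tht$, of the limit of $L_{\bfx,(n,\tht n)}-L_{\bfy,(n,\tht n)}$. For given $\tht$ and $\sig$, define
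\begin{equation}\label{eq:def}
F_m(t)=\cB^{\tht\sig}\bigl((m,t),(0,0)\bigr),\quad
X_m=B_m+F_{m+1},\quad
M_m(t)=\max_{u\ge t}X_m(u),\quad
v_m=F_m-F_{m+1}.
\end{equation}
We add the superscript $\tht\sig$ when it is needed. The function $F$ is the eternal solution.

A \emph{$\tht\sig$-geodesic} from $(m,s)$ is a path with $\tau_{m-1}=s$ in which $\tau_k$ maximizes $X_k$ over $[\tau_{k-1},\infty)$ for each $k\ge m$. Always choosing the smallest maximizer gives $\Gamma^{L,\tht\sig}_{(m,s)}$, and always choosing the largest gives $\Gamma^{R,\tht\sig}_{(m,s)}$. A path from $(m,s)$ \emph{goes up} if $\tau_m=s$ and \emph{goes right} otherwise. Two paths \emph{split at} $(m,s)$ if one goes up and the other goes right.

\subsection{Instability}
Let $\baddir=\{\tht>0:\cB^{\tht-}\ne\cB^{\tht+}\}$. Call $(\gamma,\tht)$ an \emph{unstable pair} if $0<\gamma<\tht$ or $\gamma=\tht\in\baddir$. Once such a pair is given, the superscript $-$ stands for $\gamma-$ and the superscript $+$ for $\tht+$. Set
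\[
D_m=F_m^+-F_m^-,\qquad E_m=\{\text{points of increase of }D_m\},\qquad P_m=\{t:v_m^-(t)<v_m^+(t)\}.
\]
The \emph{instability graph} $\IG=\IG^{[\gamma,\tht]}$ is the union, over $m\in\Z$, of the vertical \emph{instability edges} $[(m-\half,t),(m+\half,t)]$, $t\in E_m$, and the horizontal sets $\{m+\half\}\times\overline{P_m}$. Its trace on level $m+\half$ is therefore
\[
I_m=\overline{P_m}\cup E_m\cup E_{m+1}.
\]
For $t\in I_m$, the point $(m+\half,t)$ is an \emph{instability point}. It is \emph{proper} if $t\in P_m$ and \emph{improper} otherwise. The intervals contained in $I_m$ are the \emph{instability intervals} on level $m+\half$.

\subsection{Shocks}
A point $(m,s)$ is a \emph{$\tht\sig$-shock} if $\Gamma^{L,\tht\sig}_{(m,s)}$ goes up and $\Gamma^{R,\tht\sig}_{(m,s)}$ goes right. Let $N_m=N_m^{\tht\sig}$ be the set of such $s$. (In \cite{RS24,SS23b}, the set of shocks is denoted by $\mathrm{NU}_1^{\tht\sig}$.) Write $\tau^L_k$ and $\tau^R_k$ for the jump times of these two geodesics. A $\tht\sig$-shock $(n,t)$ is an \emph{ancestor} of the shock $(m,s)$ if it lies weakly between them, that is,
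\begin{equation}\label{eq:between}
n\ge m\qquad\text{and}\qquad\tau^L_{n-1}\le t\le\tau^R_n.
\end{equation}
In this case $(m,s)$ is a \emph{descendant} of $(n,t)$.

\subsection{Competition interfaces}
The left competition interface of $\bfx$ separates the points reached by a leftmost geodesic that goes up from $\bfx$ from those reached by one that goes right. The right interface does the same for rightmost geodesics. We need only their asymptotic directions, $\tht^L_\bfx$ and $\tht^R_\bfx$.

\section{The main results}\label{sec:results}

The statements in this section hold on one event $\Omega_0$ of probability one, specified in Section \ref{sec:more}. Theorems \ref{thm:graph}, \ref{thm:web}, \ref{thm:tree}, \ref{thm:main}, and \ref{thm:cif} contain, in this order, Theorems 3.2, 3.3, 3.6, 3.7, and 3.10 of \cite{RS24}, which are the case $\gamma=\tht$.

\subsection{Instability}

\begin{thm}\label{thm:graph}
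Let $\omega\in\Omega_0$, let $(\gamma,\tht)$ be an unstable pair, and let $m\in\Z$.
\begin{enumerate}
\item From every instability point, $\IG$ contains an infinite up-right path and an infinite down-left path.
\item An infinite up-right path in $\IG$ crosses all sufficiently high levels $k$, at times $s_k$ that satisfy $\gamma\le\varliminf s_k/k\le\varlimsup s_k/k\le\tht$.
\item No two edges share an endpoint: $E_m\cap E_{m+1}=\varnothing$.
\item The improper instability points are exactly the endpoints of the maximal instability intervals.
\item $\sup E_m=\infty$ and $\inf E_m=-\infty$.
\item For $s<t$, the interval $[s,t]$ is a component of $I_m$ if and only if $(s,t)\subset P_m$ and $s,t\in I_m\setminus P_m$.
\item $E_m$ has Hausdorff dimension $\half$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:web}
Let $\omega\in\Omega_0$, let $(\gamma,\tht)$ be an unstable pair, and let $\bfx$ and $\bfy$ be instability points. Then some instability point can be reached from both $\bfx$ and $\bfy$ by up-right paths in $\IG$, and some instability point can be reached from both by down-left paths in $\IG$.
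\end{thm}

\subsection{Shocks}
The shocks of one eternal solution form a tree. Those that it does not share with the other solution form a subtree.

\begin{thm}\label{thm:tree}
Let $\omega\in\Omega_0$. For every $\tht>0$ and $\sig\in\{-,+\}$, the $\tht\sig$-shocks have these properties.
\begin{enumerate}
\item A shock has no descendant on its own level other than itself.
\item Of any two descendants of a shock, one is a descendant of the other.
\item A shock $(m,s)$ has exactly one descendant $(m-1,t)$ on level $m-1$. Furthermore, $t<s$, and $t$ is a nondecreasing function of $s\in N_m$.
\item If a shock on level $m$ has an ancestor other than itself, then it has infinitely many on level $m+1$.
\item Any two shocks have a common descendant.
\end{enumerate}
For every unstable pair $(\gamma,\tht)$, the following also hold.
\begin{enumerate}[start=6]
\item If $s\in N_m^+\setminus N_m^-$, then no descendant of $(m,s)$ in the $\tht+$ tree is a $\gamma-$ shock.
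\item If $s\in N_m^-\setminus N_m^+$, then no descendant of $(m,s)$ in the $\gamma-$ tree is a $\tht+$ shock.
\item If $s\in N_m^-\cap N_m^+$, then in each of the two trees $(m,s)$ has a descendant that does not belong to the other tree.
\end{enumerate}
\end{thm}

The central theorem places the two kinds of shocks relative to the graph.

\begin{thm}\label{thm:main}
Let $\omega\in\Omega_0$ and let $(\gamma,\tht)$ be an unstable pair. Let $m\in\Z$ and $s<t$ be such that $[s,t]\subset I_m$ and $s,t\notin P_m$.
\begin{enumerate}
\item $s\in N_m^+\setminus N_m^-$ and $t\in N_{m+1}^-\setminus N_{m+1}^+$.
\item $(s,t)\cap N_m^+=\varnothing$. A point of $(s,t)$ is in $N_m^-$ if and only if it is a right-isolated point of $E_m$.
\item $(s,t)\cap N_m^-\subset E_m$.
\item For some $\e>0$, the interval $[t,t+\e]$ misses $N_m^-\cup N_m^+$.
\item $N_m^-\setminus I_m=N_m^+\setminus I_m$.
\item The point $s$ is a limit from the left of points of $N_m^-\cap N_m^+$ and a limit from the right of points of $N_m^-\setminus N_m^+$.
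\end{enumerate}
\end{thm}

The reconstruction of a skeleton of $\IG$ in \cite{RS24} follows. Taking a closure, as \cite{RS26} does in the directed landscape, recovers all of $\IG$.

\begin{cor}\label{cor:rec}
Let $\omega\in\Omega_0$ and let $(\gamma,\tht)$ be an unstable pair. The components of $I_m$ begin exactly at the points of $N_m^+\setminus N_m^-$. Each ends at the last point of $N_{m+1}^-\setminus N_{m+1}^+$ before the next component begins. The set $E_m$ is the closure of $N_m^-\setminus N_m^+$.
\end{cor}

\subsection{Competition interfaces}
Given an unstable pair and a point $\bfx$, call $\Gamma_\bfx^{S,-}$ and $\Gamma_\bfx^{S,+}$ the \emph{$S$-geodesics}, for $S\in\{L,R\}$.

\begin{thm}\label{thm:cif}
Let $\omega\in\Omega_0$, let $(\gamma,\tht)$ be an unstable pair, and let $\bfx=(m,s)\in\Z\times\R$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $s\in E_m$ if and only if the $S$-geodesics split at $\bfx$ for some $S\in\{L,R\}$, if and only if $[\gamma,\tht]$ contains $\tht_\bfx^L$ or $\tht_\bfx^R$.
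\item If $s$ is the left endpoint of a component of $I_m$, then the $R$-geodesics split at $\bfx$, the $L$-geodesics do not, and $\gamma\le\tht^R_\bfx\le\tht<\tht^L_\bfx$.
\item If $s\in P_m\cap N_m^-$, then the $L$-geodesics split at $\bfx$, the $R$-geodesics do not, and $\tht^R_\bfx<\gamma\le\tht^L_\bfx\le\tht$.
\item If $s\in E_m\setminus(N_m^-\cup N_m^+)$, then $\Gamma_\bfx^{L,-}=\Gamma_\bfx^{R,-}$ and $\Gamma_\bfx^{L,+}=\Gamma_\bfx^{R,+}$, these two paths split at $\bfx$, and $\gamma\le\tht^R_\bfx\le\tht^L_\bfx\le\tht$.
\end{enumerate}
\end{thm}

\begin{rmk}
We have adjusted the wording of \cite{RS24} in three places. Theorem \ref{thm:tree}(iv) excludes the shock itself, which is always its own ancestor. Theorem \ref{thm:tree}(viii) assumes an unstable pair, since otherwise the two trees are equal. In Theorem \ref{thm:cif}(d), it is the geodesics with the same sign that coincide. This is what the proof in \cite{RS24} shows, although the statement there pairs the superscripts the other way.
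\end{rmk}

\section{Inputs from earlier work}\label{sec:inputs}

Apart from textbook facts about Brownian motion, we use only the next two theorems. In the first, parts (i) and (ii) come from \cite[Theorem 3.5]{SS23a}, part (iii) from \cite[Theorems 2.5(ii) and 3.15]{SS23b}, and part (iv) from \cite[Theorem 4.3]{SS23a} and \cite[Theorem 4.11]{SS23b}. Part (v) combines \cite[Theorem 4.29]{SS23b} with \cite[Theorem 4.3]{SS23a}.

\begin{thm}\label{thm:B}
Almost surely, the following hold for all $\tht>0$, $\sig\in\{-,+\}$, and $m\in\Z$.
\begin{enumerate}
\item {\rm(Recursion)} $\cB^{\tht\sig}((m,s),(n,t))=F_m(s)-F_n(t)$ for all $n,s,t$. The function $F_m$ is continuous, $X_m(t)\to\mp\infty$ as $t\to\pm\infty$, and $B_m+F_m=M_m$.
\item {\rm(Monotonicity)} For $0<\gamma\le\tht$, the difference $F_m^{\tht+}(t)-F_m^{\gamma-}(t)$ is nondecreasing in $t$ and nonincreasing in $m$.
\item {\rm(Local constancy)} For each compact subset of $\Z\times\R$ there is an $\e>0$ such that, on this set, $F^{\kappa\sig}=F^{\tht-}$ for $\kappa\in(\tht-\e,\tht)$ and $F^{\kappa\sig}=F^{\tht+}$ for $\kappa\in(\tht,\tht+\e)$.
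\item {\rm(Geodesics)} Every $\tht\sig$-geodesic is a geodesic with direction $\tht$. Any two of them coalesce, meaning that their jump times agree on all sufficiently high levels.
\item {\rm(Interfaces)} For every $\bfx$, the directions $\tht^R_\bfx\le\tht^L_\bfx$ exist. For $S\in\{L,R\}$, the path $\Gamma_\bfx^{S,\tht\sig}$ goes up if $\tht<\tht_\bfx^S$ and goes right if $\tht>\tht_\bfx^S$.
\end{enumerate}
\end{thm}

The second theorem concerns deterministic directions. Parts (i) and (ii) come from \cite[Theorem 3.5]{SS23a}. Part (iii) is the case of two directions in the joint law of \cite[Section 3]{SS23b}, where the functions are written $h_m=F_m(0)-F_m$.

\begin{thm}\label{thm:law}
Fix $0<\lambda<\rho$ and $m\in\Z$.
\begin{enumerate}
\item Almost surely, $\cB^{\lambda-}(\bfx,\bfy)=\cB^{\lambda+}(\bfx,\bfy)=\lim_{n\to\infty}(L_{\bfx,(n,\lambda n)}-L_{\bfy,(n,\lambda n)})$ for all $\bfx,\bfy$. We then omit the sign.
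\item $F_m^\lambda-F_m^\lambda(0)$ is a two-sided Brownian motion with drift $-\lambda^{-1/2}$.
\item Let $W_1$ and $W_2$ be independent two-sided Brownian motions with drifts $-\rho^{-1/2}$ and $-\lambda^{-1/2}$. The increments of $(F_m^\rho,F_m^\lambda)$ have the same joint law as those of
\[
t\mapsto\Bigl(W_1(t),\ W_1(t)+\max_{u\ge t}\bigl(W_2(u)-W_1(u)\bigr)\Bigr).
\]
In particular, the increments of $F_m^\lambda$ on $[0,\infty)$ are independent of those of $F_m^\rho$ on $(-\infty,0]$.
\end{enumerate}
\end{thm}

\section{Jump sets and geodesics}\label{sec:more}

Fix $\tht$ and $\sig$. By Theorem \ref{thm:B}(i), $v_m=M_m-X_m\ge0$. Define the \emph{jump set}
\[
Z_m=\{t:v_m(t)=0\}=\{t:X_m(t)=M_m(t)\}.
\]
It is closed. It is unbounded in both directions because $X_m(t)\to\mp\infty$, so its gaps are bounded. The following two propositions are proved in Section \ref{sec:aux}.

\begin{prop}\label{prop:Z}
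Almost surely, the following hold for all $\tht>0$, $\sig\in\{-,+\}$, and $m\in\Z$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $Z_m$ is the set of points of increase of $-M_m$. Its intersection with any open interval is empty or has Hausdorff dimension $\half$.
\item $Z_m\cap Z_{m+1}=\varnothing$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:nobi}
Almost surely, no bi-infinite geodesic with real jump times $(\tau_k)_{k\in\Z}$ has a direction in $(0,\infty)$.
\end{prop}

Let $\Omega_0$ be an event of probability one on which Theorem \ref{thm:B} and these two propositions hold. From here to the end of Section \ref{sec:cif}, we fix $\omega\in\Omega_0$.

\begin{lem}\label{lem:geo}
Let $\tht>0$, $\sig\in\{-,+\}$, and $(m,s)\in\Z\times\R$.
\begin{enumerate}[label={\rm(\alph*)}]
\item A point $z\ge s$ maximizes $X_m$ over $[s,\infty)$ if and only if $z\in Z_m$ and $(s,z)\cap Z_m=\varnothing$.
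\item $N_m$ is the set of left endpoints of gaps of $Z_m$. The path $\Gamma^L_{(m,s)}$ goes up if and only if $s\in Z_m$, and $\Gamma^R_{(m,s)}$ goes up if and only if $s\in Z_m\setminus N_m$.
\item A $\tht\sig$-geodesic from $(m,s)$ has $\tau_k=\min\bigl(Z_k\cap[\tau_{k-1},\infty)\bigr)>\tau_{k-1}$ for all $k>m$. In particular, $\Gamma^L_{(m,s)}=\Gamma^R_{(m,s)}$ unless $s\in N_m$.
\item $Z_m$ has no isolated points, and an open interval that meets $Z_m$ contains infinitely many points of $N_m$.
\end{enumerate}
\end{lem}

\begin{proof}
The point $z$ is a maximizer exactly when $X_m(z)=M_m(z)=M_m(s)$, so (a) follows from Proposition \ref{prop:Z}(a). By (a), the maximizers are $s$ and $b$ if $(s,b)$ is a gap. If no gap begins at $s$, the only maximizer is $\min(Z_m\cap[s,\infty))$. This gives (b). It also gives (c), because $\tau_{k-1}\in Z_{k-1}$ is not in $Z_k$. A set of dimension $\half$ is infinite and contains no interval. So an open interval that meets $Z_m$ contains infinitely many points of $Z_m$, with a gap between any two of them. This proves (d).
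\end{proof}

\section{Characterization of the instability graph by gaps}\label{sec:gap}

Fix an unstable pair. By Theorem \ref{thm:B}(i)--(ii), $D_m$ is continuous and nondecreasing, and
\begin{equation}\label{eq:D}
D_m=M_m^+-M_m^-,\qquad D_m-D_{m+1}=v_m^+-v_m^-\ge0,\qquad P_m=\{t:D_m(t)>D_{m+1}(t)\}.
\end{equation}
Call a gap $(a,b)$ of $Z_m^+$ \emph{unstable} if it meets $E_{m+1}$, and in that case put
\[
c=\max\bigl(E_{m+1}\cap[a,b]\bigr).
\]
The letters $a,b,c$ keep this meaning throughout. The next proposition is the core of the paper. See Figure \ref{fig:gap}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.85]
\draw[gray](0,0)--(11,0) node[right,black]{$m$};
\draw[gray,dashed](0,0.8)--(11,0.8) node[right,black]{$m+\half$};
\draw[gray](0,1.6)--(11,1.6) node[right,black]{$m+1$};
\draw[line width=1.6pt,red!65!black](2,0.8)--(8,0.8);
\foreach \x in {2,2.08,2.25,3.3,3.4,3.65,5.9,6.05}
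  \draw[line width=0.8pt,red!65!black](\x,-0.8)--(\x,0.8);
\foreach \x in {4.4,4.5,4.8,7,7.2,7.9,8}
  \draw[line width=0.8pt,red!65!black](\x,0.8)--(\x,2.4);
\foreach \x in {0.4,0.55,1.5,1.85,2,9.4,9.55,10.3,10.45}
  \fill(\x,0)circle(1.6pt);
\draw[dotted](8,0.8)--(8,-0.8);
\draw[dotted](9.4,0)--(9.4,-0.8);
\node at (2,-1.1){$a$};
\node at (8,-1.1){$c$};
\node at (9.4,-1.1){$b$};
\end{tikzpicture}
\end{center}
\caption{\small An unstable gap $(a,b)$ and its instability interval $[a,c]$. The dots represent $Z_m^+$. The set $Z_m^-$ consists of the dots and the points where edges cross level $m$.}
\label{fig:gap}
\end{figure}

\begin{prop}\label{prop:gap}
The following hold for every $m\in\Z$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $Z_m^+=Z_m^-\setminus P_m$, $E_m=Z_m^-\cap\overline{P_m}$, and $E_{m+1}\cap Z_m^-=\varnothing$.
\item The unstable gaps of $Z_m^+$ cover $E_{m+1}$, and a bounded interval meets finitely many of them. Each has $a<c<b$. Taking unions over these gaps,
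\[
P_m=\bigcup\,(a,c)\qquad\text{and}\qquad I_m=\overline{P_m}=\bigcup\,[a,c].
\]
In particular, the intervals $[a,c]$ are the components of $I_m$.
\item For each unstable gap, $a$ belongs to $E_m$ and is not right-isolated in it, and $[c,b)\cap Z_m^-=\varnothing$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a). The first identity holds because $0\le v_m^-\le v_m^+$. Off $Z_m^-$, both $M_m^-$ and $M_m^+$ are therefore locally constant, and so $E_m\subset Z_m^-$. Applying this on level $m+1$ and using Proposition \ref{prop:Z}(b) gives $E_{m+1}\cap Z_m^-=\varnothing$.

Now take $z\in Z_m^-$. If $z\in P_m$, then $M_m^+$ is constant near $z$ and $M_m^-$ is not, so $z\in E_m$. Suppose $z\notin P_m$. Since $z\notin E_{m+1}$, the function $D_{m+1}$ is constant near $z$, with value $D_m(z)$. Near $z$ we thus have $P_m=\{t:D_m(t)\ne D_m(z)\}$. Hence $z\in E_m$ if and only if $z\in\overline{P_m}$.

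Part (b). By (a), the closed set $E_{m+1}$ misses $Z_m^+$. So it is covered by the disjoint open gaps of $Z_m^+$, and $a<c<b$. By compactness, only finitely many unstable gaps lie between two given points of $Z_m^+$.

The set $P_m$ also misses $Z_m^+$. Let $(a,b)$ be any gap of $Z_m^+$ and let $r\in(a,b)$. We claim that
\begin{equation}\label{eq:key}
r\notin P_m\quad\Longleftrightarrow\quad D_{m+1}(r)=D_{m+1}(b).
\end{equation}
The implication from right to left follows from $D_{m+1}(r)\le D_m(r)\le D_m(b)=D_{m+1}(b)$. Conversely, let $r\notin P_m$ and let $z\le b$ be the first point of $Z_m^-$ in $[r,\infty)$. Since $(r,z)$ misses $E_m$,
\[
D_m(z)=D_m(r)=D_{m+1}(r)\le D_{m+1}(z)\le D_m(z).
\]
So equality holds throughout. Then $z\in Z_m^-\setminus P_m=Z_m^+$, which forces $z=b$ and proves \eqref{eq:key}.

By \eqref{eq:key}, $r\in P_m$ exactly when $(r,b)$ meets $E_{m+1}$, that is, when the gap is unstable and $r<c$. This is the formula for $P_m$. Local finiteness gives $\overline{P_m}=\bigcup[a,c]$. This set contains $E_m$ and $E_{m+1}$, so it equals $I_m$.

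Part (c). We have $a\in Z_m^-\cap\overline{P_m}=E_m$. By (b), the set $E_m\subset I_m$ has no points immediately to the left of $a$. As $E_m$ has no isolated points, it accumulates at $a$ from the right. Finally, $[c,b)$ misses both $P_m$ and $Z_m^+$, and hence misses $Z_m^-$.
\end{proof}

\section{Global properties of the instability graph}\label{sec:inst}

We keep the unstable pair fixed and begin with a maximum principle.

\begin{lem}\label{lem:max}
The function $(m,t)\mapsto D_m(t)$ attains neither a maximum nor a minimum on $\Z\times\R$.
\end{lem}

\begin{proof}
The function is not constant. Otherwise $\cB^{\gamma-}=\cB^{\tht+}$, which is false for $\gamma=\tht\in\baddir$ by definition, and false for $\gamma<\tht$ because the geodesics have different directions.

By Theorem \ref{thm:B}(i), for either sign and any up-right path,
\[
B_k(\tau_k)-B_k(\tau_{k-1})\le F_k^\pm(\tau_{k-1})-F_{k+1}^\pm(\tau_k),
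\]
with equality for all $k$ exactly when the path is a geodesic of that sign. So $k\mapsto D_k(\tau_{k-1})$ is nondecreasing along a $\tht+$ geodesic and nonincreasing along a $\gamma-$ geodesic. If it is constant along a geodesic of one sign, then that path is a geodesic of both signs.

Suppose $D$ has a maximum at $\bfx$. Then it is constant along a $\tht+$ geodesic from $\bfx$, which is therefore a $\gamma-$ geodesic as well. This path coalesces with a $\gamma-$ geodesic from any other point $\bfy$. Since $D$ does not increase along the latter, $\bfy$ is also a maximum. Thus $D$ is constant, a contradiction. For a minimum, exchange the signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Parts (iii), (iv), and (vi) are contained in Proposition \ref{prop:gap}(a)--(b). For (i), every component $[a,c]$ of $I_m$ has an edge going up from $c$ and an edge going down from $a$, and these lead to components of $I_{m+1}$ and $I_{m-1}$.

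Part (v). We have $D_k=D_{k+1}$ on $Z_k^+$, which is unbounded in both directions. Hence $\lim_{t\to\infty}D_k(t)$ does not depend on $k$ and equals $\sup D$. If $E_m$ were empty or bounded above, then $D_m$ would attain this value, contrary to Lemma \ref{lem:max}. The argument at $-\infty$ is the same.

Part (vii). By (v), $I_m$ has a component $[a,c]$. Then $Z_m^-\cap(a,c)\subset E_m\subset Z_m^-$, and the first set is nonempty by Proposition \ref{prop:gap}(c). Apply Proposition \ref{prop:Z}(a).

Part (ii). Let the path start at $(m+\half,s_m)$. Instability intervals are bounded, so the path crosses every level $k>m$, at some $s_k\in E_k\subset Z_k^-$. Let $\tau_k^-$ be the jump times of $\Gamma^{L,-}_{(m+1,s_m)}$ and $\tau_k^+$ those of $\Gamma^{L,+}_{(m,s_m+1)}$. By Theorem \ref{thm:B}(iv), it suffices to show that
\[
\tau_k^-\le s_k<\tau_k^+\qquad\text{for all }k\ge m.
\]
This holds for $k=m$. Assume it for $k$. Then $\tau_{k+1}^-\le s_{k+1}$, because $\tau^-_{k+1}$ is the first point of $Z_{k+1}^-$ in $[\tau_k^-,\infty)$. Also, $[s_k,s_{k+1}]$ lies in a component $[a,c]$ of $I_k$, and $(a,c]$ misses $Z_k^+$. Since $\tau_k^+\in Z_k^+$, we get $s_{k+1}<\tau_k^+\le\tau_{k+1}^+$.
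\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:web} for up-right paths]
Let $\bfx=(m+\half,s)$ be an instability point and let $\tau_k$ be the jump times of $\Gamma^{R,+}_{(m,s)}$. Follow the path in $\IG$ from $\bfx$ that always runs to the right end of the current component and then climbs. Let $e_k$ be the time at which it crosses level $k>m$. We claim that
\begin{equation}\label{eq:follow}
e_k=\max\bigl(E_k\cap(-\infty,\tau_{k-1}]\bigr).
\end{equation}
If $[a,c]$ is the component of $I_m$ containing $s$, then $\tau_m=b$ and $e_{m+1}=c$. So \eqref{eq:follow} holds for $k=m+1$.

Assume it for $k$, and now let $[a,c]$ be the component of $I_k$ containing $e_k$, so that $e_{k+1}=c$. Since $\tau_k\in Z_k^+$ and $\tau_k>\tau_{k-1}\ge e_k\ge a$, we have $\tau_k\ge b>c$. A point of $E_{k+1}\cap(c,\tau_k]$ would lie in a later unstable gap, whose left endpoint $a'\in E_k\cap Z_k^+$ satisfies $e_k<a'<\tau_k$. Then \eqref{eq:follow} gives $a'\in(\tau_{k-1},\tau_k)$, contrary to Lemma \ref{lem:geo}(a). This proves \eqref{eq:follow} for $k+1$.

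Since $\tht+$ geodesics coalesce, \eqref{eq:follow} shows that the paths built in this way from $\bfx$ and $\bfy$ eventually coincide.
\end{proof}

The down-left paths are treated at the end of the next section.

\section{Shocks and the instability graph}\label{sec:shocks}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use Proposition \ref{prop:gap} throughout. It gives $[s,t]=[a,c]$ for an unstable gap $(a,b)$. Recall from Lemma \ref{lem:geo}(b) that $N_m^\pm$ is the set of right-isolated points of $Z_m^\pm$.

On $(a,c)$, the set $Z_m^+$ is empty and $Z_m^-$ coincides with $E_m$. This proves (ii) and (iii). On $[c,b)$ both jump sets are empty, which proves (iv). On the open set $\R\setminus I_m$ they coincide, which proves (v).

Part (i). The point $a$ is right-isolated in $Z_m^+$. It is not right-isolated in $E_m$, and hence not in $Z_m^-$. So $a\in N_m^+\setminus N_m^-$. The point $c$ is right-isolated in $E_{m+1}$ by its definition. By Proposition \ref{prop:gap}(c) on level $m+1$, no endpoint of a component of $I_{m+1}$ is a right-isolated point of $E_{m+1}$. So $c$ is interior to such a component, and (ii) on level $m+1$ gives $c\in N_{m+1}^-\setminus N_{m+1}^+$.

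Part (vi). The set $Z_m^+$ has no isolated points, so it accumulates at $a$ from the left. We have just seen that $Z_m^-$ accumulates at $a$ from the right. By Lemma \ref{lem:geo}(d), the same is true of $N_m^+$ and $N_m^-$, respectively. Points just to the left of $a$ are outside $I_m$, so (v) applies to them, while (ii) applies to points just to the right.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rec}]
By Theorem \ref{thm:main}, $N_m^+\setminus N_m^-$ is the set of left endpoints $a$, and $N_m^-\setminus N_m^+=N_m^-\cap P_m\subset E_m$. The description of $c$ follows from $c\in N_{m+1}^-\setminus N_{m+1}^+\subset E_{m+1}\subset I_m$. By Lemma \ref{lem:geo}(d), $N_m^-\cap P_m$ is dense in $Z_m^-\cap P_m$, which is dense in $E_m$ by Proposition \ref{prop:gap}.
\end{proof}

We turn to the tree structure, for arbitrary $\tht$ and $\sig$. If $(k,t)$ is a shock, then $t\in Z_k$, so $t$ lies in a gap $(t',t'')$ of $Z_{k-1}$. Call the shock $(k-1,t')$ the \emph{child} of $(k,t)$. The \emph{line of descent} of a shock consists of the shock, its child, the child of its child, and so on. Since $t'$ is the last point of $Z_{k-1}$ before $t$, Lemma \ref{lem:geo}(c) shows that every $\tht\sig$-geodesic started below level $k$ satisfies
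\begin{equation}\label{eq:cross}
\tau_k\le t\quad\Longleftrightarrow\quad\tau_{k-1}\le t\quad\Longleftrightarrow\quad\tau_{k-1}\le t'.
\end{equation}
In other words, geodesics do not cross lines of descent.

\begin{lem}\label{lem:line}
The descendants of a shock are exactly the points of its line of descent.
\end{lem}

\begin{proof}
Let $(m,s)$ and $(n,t)$ be shocks with $m\le n$, and let $(m,t_m)$ be on the line of descent of $(n,t)$. In \eqref{eq:between}, $\tau_n^R$ is the right endpoint of a gap of $Z_n$. It differs from $t$ because $Z_n$ has no isolated points. By repeated use of \eqref{eq:cross}, condition \eqref{eq:between} is then equivalent to $\tau_m^L\le t_m<\tau_m^R$. Since $\tau_m^L=s$ and $(s,\tau_m^R)$ is a gap of $Z_m$, this says that $t_m=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Parts (i)--(iii) are immediate from Lemma \ref{lem:line}. In (iv), the gap that begins at the given shock meets $Z_{m+1}$. By Lemma \ref{lem:geo}(d) it contains infinitely many points of $N_{m+1}$, and each of these gives an ancestor.

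Part (v). Suppose two lines of descent never meet. By (iii), below some level $m$ we can write them as $(k,s_k)$ and $(k,t_k)$ with $s_k<t_k$ for all $k\le m$. For $j\le m$, the geodesic $\Gamma^L_{(j,t_j)}$ has $\tau_j=t_j$. By \eqref{eq:cross}, its jump times satisfy $s_k<\tau_k\le t_k$ for $j\le k\le m$. Let $j\to-\infty$ along a subsequence for which each of these jump times converges. By continuity, the limits still satisfy $\tau_{k-1}\le\tau_k$ and $X_k(\tau_k)=M_k(\tau_{k-1})$ for all $k\le m$. Continue the limiting path by $\Gamma^L_{(m+1,\tau_m)}$. By Theorem \ref{thm:B}(iv), the result is a bi-infinite geodesic with direction $\tht$, contrary to Proposition \ref{prop:nobi}.

Parts (vi) and (vii). It suffices to consider the child. In both cases $s\in E_m$, by Theorem \ref{thm:main} and Proposition \ref{prop:gap}(c). So $s\in(a,c]$ for an unstable gap $(a,b)$ of $Z_{m-1}^+$. In (vi), the child is at $a$, and $a\notin N_{m-1}^-$. In (vii), the child is at the last point of $Z_{m-1}^-$ before $s$. Since $Z_{m-1}^-$ accumulates at $a$ from the right, this point lies in $(a,c)$, which misses $N_{m-1}^+$.

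Part (viii). The graph is nonempty by Theorem \ref{thm:graph}(v). So by Theorem \ref{thm:main}(i), each tree has a shock $\bfz$ that is not in the other tree. A common descendant of $\bfz$ and $(m,s)$ exists by (v), and has the required property by (vi) or (vii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:web} for down-left paths]
From an instability point on level $m+\half$, move left to the endpoint $a$ of its component and descend the edge there. The component reached begins at the left endpoint of the gap of $Z_{m-1}^+$ that contains $a$, that is, above the child of the $\tht+$ shock $(m,a)$. Repeating this, we follow a line of descent while staying in $\IG$. Any two such lines merge by Theorem \ref{thm:tree}(v).
\end{proof}

\section{Competition interfaces, shocks, and instability}\label{sec:cif}

\begin{proof}[Proof of Theorem \ref{thm:cif}]
By Lemma \ref{lem:geo}(b), whether $\Gamma_\bfx^S$ goes up depends only on the jump set near $s$. Parts (iii) and (v) of Theorem \ref{thm:B} therefore give
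\begin{equation}\label{eq:up}
\Gamma_\bfx^{S,-}\text{ goes up}\iff\gamma\le\tht_\bfx^S,\qquad\qquad
\Gamma_\bfx^{S,+}\text{ goes up}\iff\tht<\tht_\bfx^S.
\end{equation}
Thus the $S$-geodesics split at $\bfx$ exactly when $\tht_\bfx^S\in[\gamma,\tht]$.

If $s\notin E_m=Z_m^-\cap\overline{P_m}$, then $Z_m^-$ and $Z_m^+=Z_m^-\setminus P_m$ coincide near $s$, so neither pair splits. If $s\in E_m$, then by Proposition \ref{prop:gap} and Theorem \ref{thm:main} exactly one of the hypotheses of (b), (c), (d) holds. Each of these hypotheses implies $s\in E_m$. Lemma \ref{lem:geo}(b) gives the first steps in the three cases:
\[
\begin{array}{c|l|cccc}
&\text{position of }s&\Gamma_\bfx^{L,-}&\Gamma_\bfx^{R,-}&\Gamma_\bfx^{L,+}&\Gamma_\bfx^{R,+}\\[2pt]\hline
\text{(b)}&s\in Z_m^-\setminus N_m^-,\ s\in N_m^+&\text{up}&\text{up}&\text{up}&\text{right}\\
\text{(c)}&s\in N_m^-,\ s\notin Z_m^+&\text{up}&\text{right}&\text{right}&\text{right}\\
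\text{(d)}&s\in Z_m^-\setminus N_m^-,\ s\notin Z_m^+&\text{up}&\text{up}&\text{right}&\text{right}
\end{array}
\]
The equalities of paths in (d) come from Lemma \ref{lem:geo}(c). All the other claims follow from the table, \eqref{eq:up}, and $\tht_\bfx^R\le\tht_\bfx^L$.
\end{proof}

\section{Proofs of the two probabilistic results}\label{sec:aux}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
Since $Z_m=\{F_m=F_{m+1}\}$ and $M_m=B_m+F_m$, both claims are local properties of $F$ and $B$. By Theorem \ref{thm:B}(iii), on a compact set every $F^{\tht\sig}$ agrees with $F^\lambda$ for some rational $\lambda$. So it is enough to treat one deterministic direction, one level, and one interval $(-T,T)$. To lighten the notation, we prove (a) for $Z_1$ and (b) for $Z_0\cap Z_1$.

By Theorem \ref{thm:law}(i)--(ii), the increments of $F_2$ are those of a Brownian motion with drift, independent of $B_0$ and $B_1$. After an equivalent change of measure, we may assume that the drift vanishes on $[-T,T]$. We run time backward from $T$. For $0\le t\le2T$, put
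\[
x(t)=v_1(T-t),\qquad y(t)=v_0(T-t),\qquad \ell_k(t)=M_k(T-t)-M_k(T),\quad k\in\{0,1\}.
\]
Let $\beta_0,\beta_1,\beta_2$ be the processes $f(T-t)-f(T)$ for $f=-B_0,-B_1,F_2$. They are independent standard Brownian motions in the filtration generated by the increments of $B_0,B_1,F_2$ on $[T-t,\infty)$. Because $X_1=B_1+F_2$ and $X_0=B_0-B_1+M_1$, the processes $x,y,\ell_0,\ell_1$ are adapted, and
\begin{equation}\label{eq:sde}
dx=d\beta_1-d\beta_2+d\ell_1,\qquad dy=d\beta_0-d\beta_1+d\ell_0-d\ell_1.
\end{equation}
Here $x,y\ge0$, and the continuous nondecreasing processes $\ell_1$ and $\ell_0$ grow only on $\{x=0\}$ and $\{y=0\}$, respectively. Also $x(0)=\max_{u\ge T}X_1(u)-X_1(T)>0$ almost surely.

Part (a). The first equation in \eqref{eq:sde} is Skorokhod's equation. So $x$ is a reflected Brownian motion and $\ell_1$ is a multiple of its local time at zero. The points of increase of the local time are exactly the zeros \cite[Chapter VI, \S2]{RY99}. The Brownian zero set has dimension $\half$ in every interval $[0,\e]$ \cite[Theorem 4.24]{MP10}. Applying this at the first zero of $x$ after each rational time proves (a).

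Part (b). Let $w=e^{i\pi/3}$ and $\zeta=x+wy$, so that $\zeta$ stays in the wedge $0\le\arg\zeta\le\pi/3$. We must show that $\zeta$ does not hit $0$. As $1-w=\bar w$,
\[
d\zeta=w\,d\beta_0+\bar w\,d\beta_1-d\beta_2+w\,d\ell_0+\bar w\,d\ell_1.
\]
Since $w^2+\bar w^2+1=0$, It\^o's formula gives $d\log\zeta=d\zeta/\zeta$ until $\zeta$ hits $0$. Consider
\[
H=\operatorname{Im}(\bar w\log\zeta)=\tfrac12\arg\zeta-\tfrac{\sqrt3}2\log|\zeta|.
\]
We have $\zeta=x$ when $\ell_0$ grows and $\zeta=wy$ when $\ell_1$ grows. As $\bar w^3=-1$, the finite variation part of $dH$ is $\operatorname{Im}(1/x)\,d\ell_0+\operatorname{Im}(-1/y)\,d\ell_1=0$. So until $\zeta$ hits $0$, the process $H$ is a continuous local martingale, and hence a time-changed Brownian motion. It cannot tend to $+\infty$, as it would if $\zeta$ reached $0$.
\end{proof}

For the second proposition, the idea is that a bi-infinite geodesic with direction in a window of width $\e$ forces two independent events, each of probability about $\e$. There are only of order $1/\e$ windows.

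\begin{proof}[Proof of Proposition \ref{prop:nobi}]
For rational $\lambda>0$, define the forward and backward Busemann functions
\[
f^\lambda(u)=\lim_{n\to\infty}\bigl(L_{(1,u),(n,\lambda n)}-L_{(1,0),(n,\lambda n)}\bigr),\qquad
g^\lambda(u)=\lim_{n\to\infty}\bigl(L_{(-n,-\lambda n),(0,u)}-L_{(-n,-\lambda n),(0,0)}\bigr).
\]
By Theorem \ref{thm:law}(i), $f^\lambda=F_1^\lambda-F_1^\lambda(0)$. The functions $f^\lambda$ depend only on the levels $k\ge1$, and the functions $g^\lambda$ only on the levels $k\le0$. Applying Theorem \ref{thm:law} to the reflected environment $(-B_{-k}(-\,\cdot))_{k\in\Z}$ shows that $(g^\lambda(-\,\cdot))_\lambda$ exists and is an independent copy of $(f^\lambda)_\lambda$. Thus $f^\lambda+g^\rho$ is a two-sided Brownian motion with variance $2$ and drift $\rho^{-1/2}-\lambda^{-1/2}$. We work on the full-probability event where these limits exist and each $f^\lambda+g^\lambda$ is unbounded above on both half-lines.

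\emph{Step 1: comparison.} Let $(\tau_k)$ be a bi-infinite geodesic with direction $\tht\in(0,\infty)$. Choose a subsequence of $n\to\infty$ along which $-\tau_{-n}/n$ converges to some $\eta\in[0,\infty]$. We claim that, for rational $\lambda,\rho>0$,
\begin{align}
\lambda<\tht,\ \rho>\eta\quad&\Longrightarrow\quad\tau_0\text{ maximizes }f^\lambda+g^\rho\text{ over }[\tau_0,\infty),\label{eq:right}\\
\rho>\tht,\ \lambda<\eta\quad&\Longrightarrow\quad\tau_0\text{ maximizes }f^\rho+g^\lambda\text{ over }(-\infty,\tau_0].\label{eq:left}
\end{align}
For $s\le s'\le t\le t'$, a path from $(k,s)$ to $(l,t')$ meets every path from $(k,s')$ to $(l,t)$. Exchanging their ends at a common point gives
\[
L_{(k,s),(l,t')}+L_{(k,s'),(l,t)}\le L_{(k,s),(l,t)}+L_{(k,s'),(l,t')}.
\]
In the situation of \eqref{eq:right}, take $u>\tau_0$. For large $n$ in the subsequence, $u\le\lambda n\le\tau_n$ and $-\rho n\le\tau_{-n}$. Therefore
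\begin{align*}
L_{(1,u),(n,\lambda n)}-L_{(1,\tau_0),(n,\lambda n)}&\le L_{(1,u),(n,\tau_n)}-L_{(1,\tau_0),(n,\tau_n)},\\
L_{(-n,-\rho n),(0,u)}-L_{(-n,-\rho n),(0,\tau_0)}&\le L_{(-n,\tau_{-n}),(0,u)}-L_{(-n,\tau_{-n}),(0,\tau_0)}.
\end{align*}
The right-hand sides add up to at most $0$, because a geodesic from $(-n,\tau_{-n})$ to $(n,\tau_n)$ leaves level $0$ at $\tau_0$. Letting $n\to\infty$ gives \eqref{eq:right}. In the situation of \eqref{eq:left}, take $u<\tau_0$. Eventually $\tau_{-n}\le-\lambda n\le u$ and $\tau_n\le\rho n$, and the same two inequalities hold with $\lambda$ and $\rho$ exchanged. This gives \eqref{eq:left}.

If $\eta\ne\tht$, take $\lambda=\rho$ strictly between them. Then \eqref{eq:right} or \eqref{eq:left} bounds $f^\lambda+g^\lambda$ above on a half-line, which is impossible. So $\eta=\tht$, and both conclusions hold whenever $\lambda<\tht<\rho$.

\emph{Step 2: a union bound.} Fix a positive integer $K$. It suffices to exclude geodesics with $|\tau_0|\le K$ and $1/K\le\tht\le K$. Below, $C$ denotes constants that depend only on $K$. Take an integer $q\ge2K$. For each integer $j\in[q/K,Kq]$, consider the window
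\[
\lambda=\frac{j-1}q,\qquad\rho=\frac{j+1}q,\qquad\e=\lambda^{-1/2}-\rho^{-1/2}\le\frac Cq.
\]
These intervals $(\lambda,\rho)$ cover $[1/K,K]$. Put $U=f^\lambda+g^\rho$ and $V=f^\rho+g^\lambda$, which have drifts $-\e$ and $\e$, and
\[
\xi=\sup_{u\ge K}U(u)-U(K),\qquad\xi'=\sup_{u\le-K}V(u)-V(-K).
\]
Both variables are exponential with rate $\e$. By Theorem \ref{thm:law}(iii), $f^\lambda$ on $[0,\infty)$ is independent of $f^\rho$ on $(-\infty,0]$. By reflection, $g^\rho$ on $[0,\infty)$ is independent of $g^\lambda$ on $(-\infty,0]$. Since the families $f$ and $g$ are independent, so are $\xi$ and $\xi'$.

Let $A$ be the larger of the oscillations of $U$ and $V$ on $[-K,K]$. Then $\E[A^8]\le C$. If there is a geodesic with $|\tau_0|\le K$ and $\tht\in(\lambda,\rho)$, then Step 1 gives $\xi\le U(\tau_0)-U(K)\le A$ and likewise $\xi'\le A$. We have
\[
\P\{\xi\le A,\ \xi'\le A\}\le\P\{A>q^{1/4}\}+\P\{\xi\le q^{1/4}\}\,\P\{\xi'\le q^{1/4}\}\le Cq^{-2}+\e^2q^{1/2}\le Cq^{-3/2}.
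\]
The sum over the at most $Kq$ windows is at most $Cq^{-1/2}$. Let $q\to\infty$.
\end{proof}

\begin{rmk}
By \cite[Theorem 3.1(iv)--(v)]{SS23a}, almost surely every semi-infinite geodesic other than a horizontal or vertical ray has a direction in $(0,\infty)$. Apply this to both ends of a bi-infinite geodesic. Proposition \ref{prop:nobi} then shows that, almost surely, the horizontal and vertical lines are the only bi-infinite geodesics in BLPP.
\end{rmk}

\end{document}
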